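\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dH}{\frac{dh}{2\pi i}}

\begin{document}

\title{Spectral flow channels and exact factorization\\ in the $AdS_3$-WZNW model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the complete factorization of the spectral flow conserving four-point functions of the $AdS_3$-WZNW model in the $m$-basis. The result holds at every level $k>2$ for four generic states with spins in Teschner's domain, and it is a convergent expansion at small cross ratio. The amplitude is the sum of three integrals over continuous representations, with spectral flow $0$, $+1$ and $-1$ relative to the incoming pair, and of finitely many discrete terms with spins in the Maldacena--Ooguri window. We compute the flowed blocks to all orders and find that their coefficients are products of the known spectral flow violating three-point functions. The conserving and violating channels are therefore added to each other, and we show that their conjectured equivalence is false. We also prove that the semiclassical formula of Iguri and N\'u\~nez gives the leading behaviour at finite $k$ when the intermediate charges obey $|m+\bar m|<k/2$, and that it generically fails when $|m+\bar m|>k/2$.
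\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the states that propagate in a four-point function of the $AdS_3$-WZNW model. We consider the spectral flow conserving correlators, which Iguri and N\'u\~nez studied with the Coulomb gas method in \cite{in}, and we obtain their full decomposition into intermediate channels at finite level $k$.

The difficulty is that these correlators are defined through the $H_3^+$ model, which has a different spectrum. The Lorentzian theory contains continuous representations with spin $h\in\PP\equiv\frac12+i\mathbb R$, discrete representations with $\frac12<h<\frac{k-1}2$, and the spectral flow images of both \cite{mo1}. The Euclidean theory has only unflowed continuous representations. Its primaries $\Phi_h(x|z)$ have weight $h$ in $x$ and weight $\Delta_h=-h(h-1)/(k-2)$ in $z$. Teschner \cite{tesch} expressed their four-point function as an integral over $\PP$ in the domain
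\begin{equation}\label{dom}
|\re(h_1+h_2-1)|,\quad|\re(h_1-h_2)|,\quad|\re(h_3+h_4-1)|,\quad|\re(h_3-h_4)|\ <\ \tfrac12 .
\end{equation}
The Lorentzian operators are given by the transform
\begin{equation}\label{mellin}
\Phi^h_{m,\bar m}(z)=\int d^2x\;x^{h-1-m}\,\bar x^{h-1-\bar m}\,\Phi_h(x|z),\qquad m-\bar m\in\Z,
\end{equation}
continued analytically in $m+\bar m$. The label $j$ of \cite{in} is $h-1$. Teschner's correlator and the transform (\ref{mellin}) are the only physical input we use.

In \cite{in} the amplitude with one highest-weight state and an integer number of screening charges was written in terms of Coulomb integrals. Its leading terms for $z\to0$ were then continued in the spins, in the limit $k\to\infty$. Up to the factor $|z|^{-2\Delta_{h_1}-2\Delta_{h_2}}$ and a normalization, the outcome was
\begin{equation}\label{lead}
\A_{\rm lead}=\frac12\int_\PP\dH\,|z|^{2\Delta_h}\,
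\frac{A_3^{w=0}(h_1,h_2,h;m_1,m_2,-m)\,A_3^{w=0}(h_3,h_4,h;m_3,m_4,m)}{A_2(h,m)} .
\end{equation}
Here $A_2$ and $A_3^{w=0}$ are the unflowed two- and three-point functions, and $m=m_1+m_2$ is restricted by
\begin{equation}\label{mdom}
\max(m,\bar m)>-\tfrac12,\qquad\min(m,\bar m)<\tfrac12 .
\end{equation}

That work leaves three questions. The first is whether (\ref{lead}) holds at finite $k$, as conjectured there. The second is whether the transform (\ref{mellin}) can be applied term by term in the expansion in $z$, as in \cite{mn,bn}. The third concerns the channels in which each vertex violates spectral flow by one unit. Ribault \cite{rib} proposed a violating operator product expansion as an alternative to the ordinary one. Baron and N\'u\~nez \cite{bn} wrote a factorization ansatz containing both kinds of channel and argued that they give the same result in conserving amplitudes. Further arguments for this equivalence were given in \cite{in}.

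Much has been learned since then. Factorized expressions with a discrete external state were studied in \cite{ci}. Dei and Eberhardt \cite{de} proposed formulae for three- and four-point functions with arbitrary spectral flow. The first was proved in \cite{bik}, and all flowed correlators on the sphere have now been reduced to unflowed ones \cite{ikt26,ms}. To read off the intermediate states one must still carry out integral transforms such as (\ref{mellin}). The closest work on this problem is that of Iguri, Kovensky and Toro \cite{ikt24}. They isolated many flowed and unflowed exchanges at leading order in $z$ and matched them with products of three-point functions, leaving open the remaining channels and the subleading terms. In the related $\mathcal N=2$ Liouville theory, a block expansion has been tested numerically for crossing symmetry \cite{tu}. We know of no earlier derivation showing that some list of channels adds up to the amplitude for generic external states.

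We give such a derivation for the amplitudes considered in \cite{in}. The result, stated precisely in (\ref{main}), has the form
\[
\A=\A_0+\A_++\A_-+\A_{\rm disc}.
\]
The term $\A_0$ is the term-by-term transform and begins with (\ref{lead}). The terms $\A_\pm$ are integrals over continuous representations with flow $\pm1$, and $\A_{\rm disc}$ is a finite sum over discrete representations. The identity is exact in $k$ and includes all descendants. It requires neither a highest-weight state, nor an integer number of screenings, nor the restriction (\ref{mdom}). It shows that the answer to the first question is positive for $|m+\bar m|<k/2$ and generically negative for $|m+\bar m|>k/2$. It also shows that the term-by-term transform is incomplete and that the channels are inequivalent.

The argument uses an idea of Maldacena and Ooguri \cite{mo3}. In order to integrate a string amplitude over $z$ at small $x$, they moved the spin contour from $\PP$ to $\PP'\equiv\frac{k-1}2+i\mathbb R$, where the expansion at fixed $z/x$ is monodromy invariant, and they found the $w=1$ long strings in this way. We integrate over $x$ at fixed $z$, using $\PP$ outside a small circle and $\PP'$ inside it. The mismatch on the circle can be computed exactly, and it equals $\A_{\rm disc}$.

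In section 2 we reduce the amplitude to one integral over $x$ and analyse its integrand. In section 3 we evaluate this integral and compare the channels. Section 4 discusses the scope of the result. The estimates that justify our manipulations are proved in the appendices.

\section{Integral representation of the four-point function}

We write $\kappa=k-2$, $h_{ab}=h_a+h_b$, $H=h_{12}+h_{34}$, $m=m_1+m_2$ and $n_i=m_i-\bar m_i$. A bar replaces $x,z,m_i$ by $\bar x,\bar z,\bar m_i$ and leaves the spins unchanged, and $|f|^2$ means $f\bar f$. For $a-\bar a\in\Z$ we set $[x]^a=x^a\bar x^{\bar a}$ and $\gamma(a)=\Gamma(a)/\Gamma(1-\bar a)$, so that
\begin{equation}\label{beta}
\int d^2t\,[t]^{a-1}[1-t]^{b-1}=\pi\frac{\gamma(a)\gamma(b)}{\gamma(a+b)},\qquad\gamma(a)\gamma(1-a)=(-1)^{a-\bar a}.
\end{equation}
Near each singular point, our integrands will be convergent sums of monomials. We integrate them with the finite part rule
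\begin{equation}\label{fp}
\int_{|x|<r}d^2x\,[x]^{a-1}=-\int_{|x|>r}d^2x\,[x]^{a-1}=\pi\,\delta_{a\bar a}\,\frac{r^{2a}}a ,
\end{equation}
which applies when no term has $a=\bar a=0$. It agrees with the ordinary integral when that converges, and otherwise gives its analytic continuation in the exponents.

The two- and three-point constants of the $H_3^+$ model are \cite{tesch,mo3}
\begin{gather}
B(h)=\frac\kappa\pi\,\frac{\nu^{1-2h}}{\gamma\big((2h-1)/\kappa\big)},\nonumber\\
C(h_1,h_2,h)=\frac{\nu^{1-h_{12}-h}\,G(1-h_{12}-h)\,G(h-h_{12})\,G(h_1-h_2-h)\,G(h_2-h_1-h)}{G_0\,G(1-2h_1)\,G(1-2h_2)\,G(1-2h)},\label{BC}
\end{gather}
where $\nu$ and $G_0$ depend only on $k$. The function $G$ is built from two Barnes double gamma functions. It has no zeros, its poles lie at $a+b\kappa$ and $1-k-a-b\kappa$ with $a,b\in\mathbb N_0$, and it obeys
\begin{equation}\label{G}
G(s)=G(1-k-s),\qquad G(s+1)=\gamma\big(-(s+1)/\kappa\big)\,G(s).
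\end{equation}
Let $\C(h)=C(h_1,h_2,h)\,C(h_3,h_4,h)/B(h)$. With the fields inserted at $x_i=(0,x,1,\infty)$ and $z_i=(0,z,1,\infty)$, Teschner's correlator is $|z^{-\Delta_{h_1}-\Delta_{h_2}}x^{-h_{12}}|^2\,\Psi(x,z)$, where
\begin{equation}\label{T}
\Psi=\int_\PP\dH\,\C(h)\,|\Psi_h(x,z)|^2,\qquad\Psi_h=z^{\Delta_h}\sum_{N\ge0}z^Nf_N(x).
\end{equation}
The choice of measure fixes the overall constant. This representation holds for $|z|\ll|x|$, and $\Psi$ is extended to other values of $x$ as a real-analytic function. The block $\Psi_h$ begins with
\[
f_0=\varphi_h(x)\equiv x^h\,{}_2F_1(h-h_1+h_2,\,h+h_3-h_4;\,2h;\,x)
\]
and solves the Knizhnik--Zamolodchikov (KZ) equation. In terms of $\theta=x\partial_x$ this equation reads
\begin{gather}
(1-z)\big[\kappa z\partial_z+\theta(\theta-1)\big]\Psi_h=\Big[x\,U(\theta)+\frac zx\,L(\theta)-2z(\theta-h_1)(\theta-h_4)\Big]\Psi_h,\label{KZ}\\
U(\theta)=(\theta-h_1+h_2)(\theta+h_3-h_4),\qquad L(\theta)=(\theta-h_{12})(\theta-h_{34}).\nonumber
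\end{gather}

We now apply (\ref{mellin}) to the four fields. Put $x_i=g(\xi_i)$, with $\xi_i=(0,x,1,\infty)$ and $g(\xi)=\lambda(\xi-u)/(\xi-v)$. In these variables the invariant measure $dx_1dx_3dx_4/(x_{13}x_{34}x_{41})$ is $\pm\,d\lambda\,du\,dv/\big(\lambda(u-v)^2\big)$. The integral over $\lambda$ gives $\delta^2(\sum m_i)\equiv\int d^2\lambda\,[\lambda]^{-1-\sum m_i}$. The amplitude is then $\delta^2(\sum m_i)\,|z|^{-2\Delta_{h_1}-2\Delta_{h_2}}\A(z)$, with
\begin{gather}
\A(z)=\int\frac{d^2x}{|x|^2}\,K(x)\,\Psi(x,z),\label{A}\\
K(x)=[x]^{1-h_{12}}\int d^2u\,d^2v\,[u-v]^{2-H}\prod_{i=1}^3[u-\xi_i]^{h_i-1-m_i}\,[v-\xi_i]^{h_i-1+m_i}.\label{K}
\end{gather}
In the domain (\ref{dom}) these integrals converge for small $\re(m_i+\bar m_i)$, as follows from the local exponents found below.

Giving the external states spectral flow $w_i$ with $\sum w_i=0$ only multiplies the amplitude by $\prod_{i<j}[z_j-z_i]^{-w_im_j-w_jm_i-kw_iw_j/2}$ \cite{rib}. It is therefore enough to study $\A$.

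We assume throughout that the data are \emph{generic}, in the following sense.
\begin{itemize}
\item[(G1)] The eight numbers $\gamma(h_i\pm m_i)$ are finite. They are allowed to vanish.
\item[(G2)] For each splitting $\{a,b\},\{c,d\}$ of the four fields, the numbers $m_a+m_b$, $-m_a-m_b$, $h_{ab}$ and $h_{cd}$ are distinct modulo $\Z$.
\item[(G3)] None of $k-H$, $k-2h_{12}$, $k-2h_{34}$ is an integer, and the sets $\pm m+\Z$ do not meet $\PP$ or $\PP'$.
\end{itemize}

\subsection{Expansion of the Coulomb kernel}

The kernel (\ref{K}) is a Dotsenko--Fateev integral which depends on neither $k$ nor $z$. It is a finite bilinear combination of contour integrals \cite{df}, and these solve Fuchsian systems with singular points $x=0,1,\infty$. Hence $K$ has an expansion in powers, and possibly logarithms, that converges for $0<|x|<1$.

The terms of this expansion correspond to the poles in $s$ of $\int d^2x\,[x]^{s-1}K(x)$, taken with a smooth cutoff around the origin. We locate these poles by the standard method \cite{atiyah}. On the compactified moduli space of the six points $0,x,1,\infty,u,v$, the integrand is locally a smooth function times a product of powers of the coordinates. The locus $x=0$ has four components, according to which of $u,v$ approach the origin together with $x$, and $x$ vanishes to first order on each of them. Rescaling those variables by $x$ extracts from (\ref{K}) a power $[x]^\sigma$, with
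\begin{equation}\label{sigma}
\sigma=1-h_{12}\ \ (\text{neither}),\qquad-m\ \ (u),\qquad m\ \ (v),\qquad1-h_{34}\ \ (\text{both}).
\end{equation}
By (G2), poles coming from different components never coincide. They are therefore simple, and no logarithms occur. The residues are found by expanding the rescaled integrand in $x$ and integrating each coefficient by analytic continuation. Thus
\begin{equation}\label{Kexp}
K(x)=\sum_\sigma[x]^\sigma\sum_{l,\bar l\ge0}K^\sigma_{l\bar l}\,x^l\bar x^{\bar l}.
\end{equation}
Permuting the four fields gives the corresponding expansions at $x=1$ and $x=\infty$.

Only the series with $\sigma=\mp m$ will be needed explicitly. For $\sigma=-m$ we set $u=xt$, and the rescaled integrand is
\[
(-1)^{n_2}[t]^{h_1-1-m_1}[1-t]^{h_2-1-m_2}[v]^{m-h_{34}}[1-v]^{h_3-1+m_3}
\,[1-xt]^{h_3-1-m_3}\Big[1-\frac{xt}v\Big]^{2-H}\Big[1-\frac xv\Big]^{h_2-1+m_2}.
\]
We expand the last three factors and apply (\ref{beta}) to $t$ and to $v$. The series factorizes as $Z_+|\chi_+(x)|^2$, where
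\begin{gather}
Z_+=(-1)^{n_1+n_4}\pi^2\,\frac{\gamma(h_1-m_1)\gamma(h_2-m_2)\gamma(h_3+m_3)\gamma(h_4+m_4)}{\gamma(h_{12}-m)\,\gamma(h_{34}-m)},\label{Z}\\
\chi_+(x)\equiv\sum_{l\ge0}\chi_lx^l=\sum_{a,b,c\ge0}\frac{(1-h_3+m_3)_a(H-2)_b(1-h_2-m_2)_c}{a!\,b!\,c!}\,
\frac{(h_1-m_1)_{a+b}(h_4+m_4)_{b+c}}{(h_{12}-m)_{a+b}(h_{34}-m)_{b+c}}\,x^{a+b+c}.\nonumber
\end{gather}
The series with $\sigma=m$ is $Z_-|\chi_-(x)|^2$. Here and below, a quantity labelled $-$ is obtained from the one labelled $+$ by reversing all the $m_i$ and $\bar m_i$.

\subsection{Conformal blocks between the two contours}

Let $\mathcal S$ be the closed strip between $\PP$ and $\PP'$, enlarged slightly on both sides, and let $\tau=\operatorname{Im}h$. We expand the block as
\begin{equation}\label{double}
\Psi_h=z^{\Delta_h}x^h\sum_{p,q\ge0}c_{pq}\,x^p\Big(\frac zx\Big)^q,\qquad c_{00}=1 .
\end{equation}
With $d=p-q$ and $D_{pq}=\kappa q+d(2h-1+d)$, equation (\ref{KZ}) becomes
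\begin{equation}\label{rec}
\begin{split}
D_{pq}\,c_{pq}={}&U(h+d-1)\,c_{p-1,q}+L(h+d+1)\,c_{p,q-1}\\
&+\big[D_{p-1,q-1}-2(h+d-h_1)(h+d-h_4)\big]c_{p-1,q-1}.
\end{split}
\end{equation}
Appendix A.1 proves the following three facts for $h\in\mathcal S$. The constants $c>0$ and $0<\delta<1$ depend only on $k$ and the $h_i$.
\begin{itemize}
\item[(E1)] The $c_{pq}$ are holomorphic in $h$ and are bounded by $\delta^{-p-q}e^{c(1+\tau^2)}$. In particular, (\ref{double}) converges in the annulus $|z|/\delta<|x|<\delta$.
\item[(E2)] The $f_N$ continue along any path in $|x|\ge\delta/2$, $x\ne1$. Near $x=1$ and $x=\infty$ they have the respective forms
\[
\alpha_N+(1-x)^{h_{14}-h_{23}}\beta_N,\qquad x^{h_1-h_2}\tilde\alpha_N+x^{h_4-h_3}\tilde\beta_N,
\]
with holomorphic coefficients. These coefficients on fixed discs, and the $f_N$ on any fixed compact family of paths, are bounded by $e^{c(1+N+\tau^2)}$.
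\item[(E3)] The weight $\C(h)$ is bounded by $e^{c\tau^2}$ for large $|\tau|$.
\end{itemize}
The first two statements do not use (\ref{dom}). The second only requires the exponent differences at $1$ and $\infty$ to be non-integer.

The factor $|z|^{2\Delta_h}$ decays as $|z|^{2\tau^2/\kappa}$. For small enough $|z|$ these bounds therefore make the sums over levels and the integrals over $h$ absolutely convergent, and they allow us to move contours within $\mathcal S$. By Cauchy's inequalities the same bounds pass to finite part integrals, as long as the denominators in (\ref{fp}) stay away from zero. This justifies the exchanges of sums and integrals made below.

From (\ref{dom}) and (\ref{BC}), the only poles of $\C$ in $\mathcal S$ are simple poles at
\begin{equation}\label{hstar}
h_*=h_{12}+n\qquad\text{or}\qquad h_*=h_{34}+n,\qquad n\in\mathbb N_0 .
\end{equation}
The pole of $1/B$ at $h=\frac12$ is cancelled by the double zero of $G(1-2h)^{-2}$. At the points (\ref{hstar}) we have $L(h_*-n)=0$, so induction in (\ref{rec}) gives
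\begin{equation}\label{trunc}
c_{pq}(h_*)=0\qquad\text{for }p-q<-n .
\end{equation}
Hence $\Psi_{h_*}$ equals $x^{h_{12}}$ or $x^{h_{34}}$ times a function holomorphic in the whole disc $|x|<\delta$.

\subsection{Monodromy invariance}

Appendix A.2 shows that $f_N=\D_N\varphi_h$, where $\D_N$ is a differential operator whose coefficients are Laurent polynomials in $x$. This operator is regular for $h\in\mathcal S$ and invariant under $h\to1-h$. The combination $S^0_h=\C(h)|\varphi_h|^2+\C(1-h)|\varphi_{1-h}|^2$ is single valued in $x$, by the reflection property of (\ref{BC}), which holds identically in the spins \cite{tesch,mo3}. It follows that
\begin{equation}\label{S}
S_h\equiv\C(h)|\Psi_h|^2+\C(1-h)|\Psi_{1-h}|^2=|z|^{2\Delta_h}\sum_{N,\bar N}z^N\bar z^{\bar N}\,\D_N\bar\D_{\bar N}S^0_h
\end{equation}
is single valued too. In the region $|x|\ge\delta/2$ the correlator is thus
\begin{equation}\label{out}
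\Psi=\frac12\int_\PP\dH\,S_h .
\end{equation}

To reach the points $x=z$ and $x=0$ we use one of the known $\Z_2$ symmetries of the KZ equation (see \cite{gir} and references therein). Let a prime on a function denote the replacement $(h_1,h_4)\to(\frac k2-h_1,\frac k2-h_4)$. Then $U'(\frac k2-\theta)=L(\theta)$ and $L'(\frac k2-\theta)=U(\theta)$, and (\ref{rec}) gives $c_{pq}(\frac k2-h)=c'_{qp}(h)$. This is the first of the two relations
\begin{equation}\label{flip}
\Psi_{k/2-h}(x,z)=x^{k/2}z^{-k/4}\,\Psi'_h(z/x,z),\qquad\C(\tfrac k2-h)=\text{const}\times\C'(h).
\end{equation}
In the second relation the constant is independent of $h$. To check it, note that $G(s)=G(1-k-s)$ maps the eight numerator factors on one side to those on the other. The remaining $h$-dependence of $\C$ is $1/\big(G(1-2h)G(-2h)\big)$, which is invariant under $h\to\frac k2-h$.

We decrease $\delta$ so that (E1) and (E2) also hold for the primed spins, and we set $y=z/x$. The primed version of (\ref{S}) shows that
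\begin{equation}\label{St}
\tilde S_h\equiv\C(\tfrac k2-h)\,|\Psi_{k/2-h}|^2+(h\to1-h)=|z|^{2\Delta_h+k/2}\sum_{p,\bar p}z^p\bar z^{\bar p}\,g_{p\bar p}(y)
\end{equation}
is single valued, with $g_{p\bar p}=\text{const}\times[y]^{-k/2}\,\D'_p\bar\D'_{\bar p}S'^{\,0}_h(y)$. By (E2), its exponents are $0$ and $k-H$ at $x=z$, and $h_{12}$ and $h_{34}$ at $x=0$.

For $x$ in the annulus we now move the contour in (\ref{T}) from $\PP$ to $\PP'$ and rename $h\to\frac k2-h$. This gives
\begin{equation}\label{inn}
\Psi=\frac12\int_\PP\dH\,\tilde S_h-\sum_{h_*}\big(\Res_{h_*}\C\big)\,|\Psi_{h_*}|^2 ,
\end{equation}
where the sum runs over the poles between the two contours. The right-hand side is single valued and real-analytic for $|x|\le\delta/2$, $x\ne0,z$. It is therefore the continuation of $\Psi$ to this disc.

A point $h_*$ may lie on $\PP'$. In that case we indent $\PP'$ slightly, keeping it invariant under $h\to k-1-h$, which (G3) allows. The contour in (\ref{inn}) is indented accordingly. We remove the indentation in section 3.2.

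The integrand of (\ref{A}) is now known at every singular point. Where the fields $a,b$ collide in $x$, the exponents entering (\ref{fp}) belong to
\[
\{h_{ab},\,h_{cd}\}+\{\pm(m_a+m_b),\ 1-h_{ab},\ 1-h_{cd}\}+\mathbb N_0 ,
\]
and none of them vanishes, by (G2). The singularity at $x=z$ is integrable, because $\re(k-H)>-1$.

\section{Factorization at finite level}

\subsection{The unflowed channel and the discrete states}

We split the integral (\ref{A}) at the circle $|x|=r\equiv\delta/2$. Near this circle, (\ref{Kexp}) and (\ref{double}) give a convergent expansion
\[
K(x)\,|\Psi_h|^2=\sum_\sigma\sum_{e,\bar e\in\Z}b^\sigma_{e\bar e}(h,z)\,x^{\sigma+h+e}\,\bar x^{\bar\sigma+h+\bar e}.
\]
We define its radial primitive by applying (\ref{fp}) to each monomial:
\begin{equation}\label{Pi}
\Pi_h=\pi\sum_\sigma\ \sum_{\sigma+e=\bar\sigma+\bar e}b^\sigma_{e\bar e}(h,z)\,\frac{r^{2(\sigma+h+e)}}{\sigma+h+e}.
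\end{equation}
This function is meromorphic in $\mathcal S$. By (\ref{dom}), (G3) and the choice of indentation, its denominators stay away from zero on both contours.

Consider first the exterior of the circle. The term-by-term transform of Teschner's correlator is
\begin{equation}\label{A0}
\A_0=\frac12\int_\PP\dH\,|z|^{2\Delta_h}\sum_{N,\bar N}z^N\bar z^{\bar N}a_{N\bar N}(h),\qquad
a_{N\bar N}=\int\frac{d^2x}{|x|^2}\,K\,\D_N\bar\D_{\bar N}S_h^0 .
\end{equation}
Its first term is (\ref{lead}), as found in \cite{bn}. Indeed, $S_h^0$ consists of two three-point functions glued with the inverse two-point kernel, and (\ref{mellin}) diagonalizes that kernel, with eigenvalue
\begin{equation}\label{A2}
A_2(h,m)=(-1)^{m-\bar m}\,\pi B(h)\,\frac{\gamma(h+m)\gamma(h-m)}{\gamma(2h)} .
\end{equation}
The parts of the integrals $a_{N\bar N}$ with $|x|<r$ add up to $\C(h)\Pi_h+\C(1-h)\Pi_{1-h}$. Using (\ref{out}), we obtain
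\begin{equation}\label{ext}
\int_{|x|>r}\frac{d^2x}{|x|^2}\,K\Psi=\A_0-\int_\PP\dH\,\C(h)\,\Pi_h .
\end{equation}

In the interior we insert (\ref{inn}) and (\ref{Kexp}). Define the moments of (\ref{St}) by
\begin{equation}\label{M}
M(\sigma,\bar\sigma)=[z]^{\Delta_h+k/4+\sigma}\sum_{p,\bar p}z^p\bar z^{\bar p}M_{p\bar p}(\sigma,\bar\sigma),\qquad
M_{p\bar p}=\int d^2y\,[y]^{-\sigma-1}g_{p\bar p}(y),
\end{equation}
and let
\begin{equation}\label{I}
I_h=\sum_\sigma\sum_{l,\bar l\ge0}K^\sigma_{l\bar l}\;M(\sigma+l,\bar\sigma+\bar l).
\end{equation}
Splitting the $y$ integral at $|y|=\delta/2$ and using (E1)--(E3) bounds $M_{p\bar p}(\sigma+l,\bar\sigma+\bar l)$ by $e^{c(1+p+\bar p+l+\bar l+\tau^2)}$. So (\ref{I}) converges for small $z$.

The moments extend over all $x$. By (\ref{fp}), their parts with $|x|>r$ add up to $-\C(\frac k2-h)\Pi_{k/2-h}$ plus its image under $h\to1-h$. Therefore
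\begin{equation}\label{int}
\begin{split}
\int_{|x|<r}\frac{d^2x}{|x|^2}\,K\Psi={}&\frac12\int_\PP\dH\,I_h+\int_{\PP'}\dH\,\C(h)\,\Pi_h\\
&-\sum_{h_*}\big(\Res_{h_*}\C\big)\int_{|x|<r}\frac{d^2x}{|x|^2}\,K\,|\Psi_{h_*}|^2 .
\end{split}
\end{equation}
When we add (\ref{ext}) and (\ref{int}), the two integrals of $\C\,\Pi$ combine into the sum of its residues between $\PP$ and $\PP'$. The possible poles are of two kinds.

\emph{Points of $h_{12}+\Z$ and $h_{34}+\Z$.} By (\ref{dom}), those between the contours are exactly the points $h_*$. Take $h_*=h_{12}+n$; the other case is identical. The term of (\ref{Pi}) whose denominator vanishes there has $\sigma=1-h_{12}$ and $e=\bar e=-n-1$. Since $e=l+p-q$ with $l\ge0$, its coefficient involves only products $c_{pq}c_{\bar p\bar q}$ with $p-q<-n$ and $\bar p-\bar q<-n$. By (\ref{trunc}) this coefficient has a double zero, so the whole term vanishes at $h_*$. Thus $\Pi_h$ is regular at $h_*$, and its value is the integral in the second line of (\ref{int}). The residue of $\C\,\Pi$ cancels that contribution exactly.

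\emph{Points of $\pm m+\Z$.} Here $\C$ is regular, and $\Pi_h$ has a simple pole coming from $\sigma=\mp m$. Its residue is $\pi$ times the coefficient of $x^0\bar x^0$, which factorizes. These poles contribute
\begin{equation}\label{disc}
\begin{gathered}
\A_{\rm disc}=\pi\sum_\pm Z_\pm\sum_{\substack{h\in\pm m+\Z\\ 1/2<\re h<(k-1)/2}}\C(h)\,|\mathcal G^\pm_h(z)|^2,\\
\mathcal G_h^\pm(z)=\oint_{|x|=r}\frac{dx}{2\pi i\,x}\;x^{\mp m}\chi_\pm(x)\,\Psi_h(x,z).
\end{gathered}
\end{equation}

Altogether we have found
\begin{equation}\label{half}
\A=\A_0+\A_{\rm disc}+\frac12\int_\PP\dH\,I_h .
\end{equation}

For real $m$ the spins in (\ref{disc}) lie in the window of \cite{mo1}, although no bound on the spectrum was assumed. Explicitly,
\begin{equation}\label{Gser}
\mathcal G_h^+=z^{\Delta_h}\sum_{l+p-q=m-h}\chi_l\,c_{pq}\,z^q .
\end{equation}
For $m\ge h$ this series starts at the weight $\Delta_h$ of a state in the lowest-weight representation of spin $h$. For $m<h$ it starts at $\Delta_h+h-m=\Delta_{k/2-h}+\frac k4-m$, the weight of a once-flowed state in the highest-weight representation of spin $\frac k2-h$. These two affine representations are identified by spectral flow \cite{mo1}, and (\ref{disc}) counts them once.

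\subsection{The spectral flow violating channels}

It remains to evaluate $I_h$. For generic $\sigma$ we may integrate by parts in (\ref{M}), which replaces $\theta$ by $-\sigma$. Let
\[
E(\sigma)=\big(\sigma+\tfrac k2-h\big)\big(\sigma+\tfrac k2-1+h\big).
\]
With $\bar p$ and $\bar\sigma$ fixed and suppressed, (\ref{KZ}) becomes
\begin{equation}\label{Mrec}
\begin{split}
\big[E(\sigma)+\kappa p\big]M_p(\sigma)={}&L(1-\sigma)\,M_p(\sigma-1)+U(-1-\sigma)\,M_{p-1}(\sigma+1)\\
&+\big[E(\sigma)+\kappa(p-1)-2(\sigma+h_1)(\sigma+h_4)\big]M_{p-1}(\sigma).
\end{split}
\end{equation}
For each value of $\sigma-\bar\sigma\in\Z$, this is an identity between meromorphic functions of $\sigma$.

We first show that two of the four series (\ref{sigma}) drop out, to all orders in $z$. Take $\sigma=1-h_{12}+l$ and $\bar\sigma=1-h_{12}+\bar l$, with $l,\bar l\ge0$. All the moments in (\ref{Mrec}) are finite at these values. This includes $M_p(\sigma-1)$ at $l=0$: a pole would need a monomial with $a=\bar a=0$ at $x=0$, whereas the monomials with integer exponents have $\bar a\ge1+\bar l$. At $l=0$ the coefficient $L(1-\sigma)=L(h_{12})$ vanishes. Since $E(\sigma)+\kappa p\ne0$ for all but finitely many $h$, induction on $p$ and then on $l$ gives $M_p(\sigma)=0$. The same argument applies to $\sigma=1-h_{34}+l$. Only $\sigma=\mp m$ survives in (\ref{I}).

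Next we compute the lowest moment. Put $a=h_{12}+h-\frac k2$ and $b=h_{34}+h-\frac k2$. The function $g_{00}$ is the single-valued completion of $\C(\frac k2-h)\,|y^{h-k/2}\,{}_2F_1(a,b;2h;y)|^2$. This completion is unique for generic $h$, and so
\[
g_{00}=\C(\tfrac k2-h)\,[y]^{h-k/2}\,\frac{\gamma(2h)}{\pi\gamma(b)\gamma(2h-b)}\int d^2t\,[t]^{b-1}[1-t]^{2h-b-1}[1-yt]^{-a}.
\]
Integrating first over $y$ and then over $t$ with (\ref{beta}), we find
\begin{equation}\label{M0}
M_{00}=\frac{\pi\,\C(\frac k2-h)\,\gamma(2h)}{\gamma(h_{12}+h-\frac k2)\,\gamma(h_{34}+h-\frac k2)}\;
\frac{\gamma(\sigma+h_{12})\,\gamma(\sigma+h_{34})}{\gamma(\sigma+\frac k2+h)\,\gamma(\sigma+\frac k2+1-h)} .
\end{equation}

For the higher moments we move $\D'_p$ and $\bar\D'_{\bar p}$ onto the power of $y$. Each operator produces finitely many integer shifts of $\sigma$ or $\bar\sigma$, with polynomial coefficients. The ratio $M_{00}(\sigma,\bar\sigma)/M_{00}(\sigma-1,\bar\sigma)=L(1-\sigma)/E(\sigma)$ is rational and independent of $\bar\sigma$, and the same holds with $\sigma$ and $\bar\sigma$ exchanged. Hence
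\begin{equation}\label{MR}
M_{p\bar p}(\sigma,\bar\sigma)=R_p(\sigma)\,R_{\bar p}(\bar\sigma)\,M_{00}(\sigma,\bar\sigma),
\end{equation}
where the $R_p$ are rational. They can be singular only where one of $\sigma+h_{12}$, $\sigma+h_{34}$, $\sigma+\frac k2\pm h$ is an integer. From (\ref{Mrec}), they obey $R_0=1$ and
\begin{equation}\label{R}
\begin{split}
\big[E(\sigma)+\kappa p\big]R_p(\sigma)-E(\sigma)R_p(\sigma-1)={}&\frac{U(-1-\sigma)L(-\sigma)}{E(\sigma+1)}\,R_{p-1}(\sigma+1)\\
&+\big[E(\sigma)+\kappa(p-1)-2(\sigma+h_1)(\sigma+h_4)\big]R_{p-1}(\sigma).
\end{split}
\end{equation}
This recursion determines $R_p$ uniquely among rational functions. A nonzero rational solution of the homogeneous equation would require a root of $E+\kappa p$ to differ from a root of $E$ by an integer $n$. That means $\kappa p+n^2\pm n(2h-1)=0$, which is impossible for $p\ge1$ and $h\in\PP$.

We now insert (\ref{Z}), (\ref{M0}) and (\ref{MR}) into (\ref{I}). The sum factorizes as
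\[
I_h=\varrho_+(h)\,|\mathcal F^+_h(z)|^2+\varrho_-(h)\,|\mathcal F^-_h(z)|^2 ,
\]
with the block
\begin{equation}\label{F}
\mathcal F_h^+(z)=z^{\Delta_h+k/4-m}\sum_{l,p\ge0}\chi_l\,\frac{(h_{12}-m)_l\,(h_{34}-m)_l}{(\frac k2-m+h)_l\,(\frac k2-m+1-h)_l}\,R_p(l-m)\,z^{l+p}
\end{equation}
and the density $\varrho_+=Z_+M_{00}(-m,-\bar m)$, that is,
\begin{equation}\label{rho}
\begin{split}
\varrho_+(h)={}&(-1)^{n_2+n_4}\,\pi^3\,\gamma(h_1-m_1)\gamma(h_2-m_2)\gamma(h_3+m_3)\gamma(h_4+m_4)\\
&\times\frac{\C(\frac k2-h)\,\gamma(2h)}{\gamma(h_{12}+h-\frac k2)\,\gamma(h_{34}+h-\frac k2)}\;\frac{\gamma(h+m-\frac k2)}{\gamma(h-m+\frac k2)} .
\end{split}
\end{equation}
The poles (\ref{hstar}) of $\C$ are cancelled in (\ref{rho}) by the first two factors of the denominator. By (G2) and (G3), every coefficient in (\ref{F}) is regular near $\PP$. The maximum principle then extends the convergence of the series across the indented points, and we can straighten the contour.

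The exponent in (\ref{F}) is $\Delta_h-w\tilde m-kw^2/4$ with $w=1$ and $\tilde m=m-\frac k2$. This is the weight of a once-flowed state of total charge $m$. The density has the matching interpretation. In the normalization of \cite{de,bik}, and up to a sign, the three-point function that violates spectral flow by one unit \cite{mo3} is
\[
T_h(h_1,h_2;m_1,m_2)=\pi^2\sqrt{\frac{B(h)}{B(\frac k2-h)}}\;C(h_1,h_2,\tfrac k2-h)\,
\frac{\gamma(h_1-m_1)\gamma(h_2-m_2)\gamma(h+m_1+m_2-\frac k2)}{\gamma(h_1+h_2+h-\frac k2)} .
\]
Comparing with (\ref{rho}) and (\ref{A2}) gives
\begin{equation}\label{TT}
\varrho_+(h)=(-1)^{n_1+n_4}\,\frac{T_h(h_1,h_2;m_1,m_2)\;T_h(h_3,h_4;-m_3,-m_4)}{A_2(h,m-\frac k2)} .
\end{equation}
No flowed operator entered the calculation, so this agreement, which includes the normalization, is an independent check.

We have proved the following statement. \emph{Let $k>2$, let the spins lie in the domain (\ref{dom}), and assume (G1)--(G3). Then there is a $z_0>0$ such that, for $0<|z|<z_0$,}
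\begin{equation}\label{main}
\boxed{\ \A=\A_0+\A_++\A_-+\A_{\rm disc},\qquad\A_\pm=\frac12\int_\PP\dH\,\varrho_\pm(h)\,|\mathcal F_h^\pm(z)|^2\ }
\end{equation}
\emph{where the terms are given by (\ref{A0}), (\ref{disc}), (\ref{F}) and (\ref{rho}). All the series in $z$ and all the integrals over $h$ converge absolutely.}

\subsection{The factorization limit}

To compare the channels we take $m$ real, as it is in the Lorentzian model, and let $z\to0^+$ with $\ell=-\log z$. On $\PP$ we have $|z|^{2\Delta_h}=z^{1/(2\kappa)}e^{-2\ell\tau^2/\kappa}$. By the bounds of section 2.2, Laplace's method applies, and each integral is governed by the point $h=\frac12$.

At that point $\gamma(2h)$ and $\C(\frac k2-h)$ each have a simple zero. By (G3), the other $h$-dependent factors in (\ref{rho}) are finite and nonzero. Hence
\begin{equation}\label{asy}
\A_\pm\simeq c_\pm\,z^{\frac1{2\kappa}+\frac k2\mp(m+\bar m)}\,\ell^{-3/2},\qquad c_\pm\ne0\ \text{ if }\ Z_\pm\ne0 .
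\end{equation}
If $Z_\pm=0$, the channel $\A_\pm$ is absent.

For $\A_0$, let $N_0$ be the first level at which $\sum_{N+\bar N=N_0}a_{N\bar N}(h)$ is not identically zero. This function is analytic and even in $\tau$. If its zero at $\tau=0$ has order $2b\ge0$, then
\begin{equation}\label{asy0}
\A_0\simeq c_0\,z^{\frac1{2\kappa}+N_0}\,\ell^{-b-1/2},\qquad c_0\ne0 .
\end{equation}
If there is no such level, $\A_0$ vanishes for real $z$. We can now answer the three questions of the introduction.

\emph{The channels are not equivalent.} Suppose that $Z_\pm\ne0$ and that $\frac k2\mp(m+\bar m)$ is not an integer. Then (\ref{asy}) and (\ref{asy0}) contain different powers of $z$. So $\A_\pm$ is not a constant multiple of $\A_0$, however the flowed operators are normalized and with all descendants included.

This applies to the family of amplitudes used as evidence for the equivalence in \cite{in}, which has $m_1=\bar m_1=h_1-1$ and $m_3=\bar m_3=1-h_3$. Take $h_1\ne h_3$ real and slightly below $\frac12$, so that these are highest- and lowest-weight states in the physical spectrum. Take $h_2,h_4\in\PP$ and $m_2$ generic. Conditions (\ref{dom}) and (G1)--(G3) then hold. Since $\gamma(1)=0$, we have $Z_+=0$, while $Z_-\ne0$. Thus $\A=\A_0+\A_-+\A_{\rm disc}$, and the two integrals proposed as alternative expressions are the leading parts of two different terms of this sum. The finite sums obtained in \cite{in} for an integer number $H-3\ge0$ of screenings lie outside (\ref{dom}), and we make no claim about them.

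\emph{The transform does not commute with the sum over descendants.} Suppose that $m+\bar m\ne0$ and that $Z_+$ and $Z_-$ do not both vanish. By (\ref{asy}), $\A_++\A_-$ is asymptotic to a power of $z$ times $\ell^{-3/2}$. On the other hand, $\A_{\rm disc}$ is a finite sum of convergent power series with real exponents, so it is either zero or asymptotic to a pure power. The two cannot cancel, and therefore $\A\ne\A_0$.

\emph{The range of the semiclassical formula.} Assume (\ref{mdom}), and assume that the integrand of (\ref{lead}) is not identically zero, so that $N_0=0$ and $\A_0/\A_{\rm lead}\to1$. By (\ref{Gser}), the power of $z$ in a discrete term exceeds $\frac1{2\kappa}$ by at least
\[
-\tfrac2\kappa\big(h-\tfrac12\big)^2+\max(0,h\mp m)+\max(0,h\mp\bar m).
\]
The first term is larger than $-(h-\frac12)$, because $0<h-\frac12<\frac\kappa2$. By (\ref{mdom}), the other two add up to more than $h-\frac12$. The discrete terms are therefore subleading, and (\ref{asy}) gives, at every $k>2$,
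\begin{equation}\label{range}
\begin{aligned}
&\A/\A_{\rm lead}\to1&&\text{if }\ |m+\bar m|<\tfrac k2,\\
&\A/\A_\pm\to1\ \text{ and }\ \A_{\rm lead}/\A\to0\qquad&&\text{if }\ \pm(m+\bar m)>\tfrac k2\ \text{ and }\ Z_\pm\ne0 .
\end{aligned}
\end{equation}
Both cases occur within (\ref{mdom}). To reach the second, fix $|\bar m|<\frac12$ and raise $m$ by integers.

\section{Summary and discussion}

Starting from the $H_3^+$ correlator alone, we have decomposed the spectral flow conserving four-point function into the four terms of (\ref{main}). Every intermediate state belongs to the spectrum of \cite{mo1}. The three continuous channels enter with the coefficients suggested by the operator product expansion of \cite{bn}, and they must be added.

The flowed channels come from the region $|x|\sim|z|$, where the expansion at fixed $x$ does not apply. At fixed charges they are suppressed by $|z|^{k/2}$, which explains why the semiclassical analysis of \cite{in} does not see them. The symmetry (\ref{flip}) exchanges this region with the region $|x|\sim1$. It thus relates a flowed channel of one correlator to the unflowed channel of another, and it does not equate two channels of the same correlator. The discrete states come from the annulus between the two regions, and their window is the strip between the two contours.

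The result has limits. We proved convergence only in some disc $|z|<z_0$ and did not look for the largest one. The domain (\ref{dom}) contains all the continuous series but only part of the discrete series. Outside it further poles cross the contours, and we have not listed their contributions. Data violating (G1)--(G3) must be treated as limits. Finally, we have considered only amplitudes that conserve the total spectral flow. The formulae of \cite{ikt26,ms} express the remaining ones as transforms of $H_3^+$ correlators with other kernels, and it would be natural to apply the same splitting to them.

\appendix
\section{Appendices}

\subsection{Estimates for the blocks and structure constants}

We denote by $c$ a positive constant that may change from line to line.

To prove (E1), let $\eta=\re(2h-1)$. If the enlargement of the strip is small, then $-\frac12\le\eta\le\kappa+\frac12$ on $\mathcal S$. Therefore
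\begin{equation}\label{D}
\re D_{pq}=d^2+\eta p+(\kappa-\eta)q\ \ge\ \tfrac12d^2+\kappa\min(p,q)\ \ge\ c^{-1}(d^2+p+q).
\end{equation}
No denominator in (\ref{rec}) vanishes, so the $c_{pq}$ are holomorphic in $h$. The three coefficients on the right of (\ref{rec}) are $O(d^2+p+q+\tau^2)$. If $\mu_n$ is the largest modulus of a $c_{pq}$ with $p+q\le n$, it follows that $\mu_n\le c\,(1+\tau^2/n)\,\mu_{n-1}$. Hence
\[
\mu_n\le c^n\binom{n+\tau^2}{n}\le(2c)^n\,2^{1+\tau^2},
\]
where the last step uses $\sum_n\binom{n+\tau^2}n2^{-n}=2^{1+\tau^2}$. This is (E1) with $\delta=1/(2c)$.

To prove (E2), fix $N$ and regard $f=\sum_{n\le N}f_nz^n$ as an element of the algebra $\mathbb C[z]/(z^{N+1})$, with the norm $\sum_n|f_n|(\delta^2/4)^n$. By (E1), the norms of $f$ and $\theta f$ on $|x|=\delta/2$ are at most $e^{c(1+\tau^2)}$, uniformly in $N$.

Equation (\ref{KZ}) is a second order ordinary differential equation for $f$, and the coefficient of $\theta^2$ is $(1-x)(1-z/x)$. For $|x|\ge\delta/2$ the element $1-z/x$ has an inverse of norm at most $2$. The operator $z\partial_z$ has norm $N$, and $h$ enters only through $h(h-1)$. On a compact path avoiding $x=1$, the pair $(f,\theta f)$ thus obeys a linear system whose matrix has norm $O(1+N+\tau^2)$. Gronwall's inequality gives the stated bound on $f_N$.

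Near $x=1$, put $t=1-x$ and divide the equation by $1-z/x$. It takes the form
\[
t\,\partial_t^2f+\big(1-h_{14}+h_{23}+O(t)\big)\partial_tf+O(1)\,f=0 ,
\]
with holomorphic matrix coefficients. Near $x=\infty$ it takes the form $U(\theta)f=O(1/x)$, where the right-hand side is linear in $f$, $\theta f$ and $\theta^2f$. Both indicial equations are scalar, and their roots do not differ by an integer. Frobenius' method then gives the local forms in (E2).

Each of the two local terms is a fixed linear combination of $f_N$ and its continuation once around the singular point. The bound therefore holds for the holomorphic coefficients on a surrounding circle, and it holds inside by the maximum principle. For the primed spins the exponent differences are $k-H$ and $h_{34}-h_{12}$, which are non-integer by (G2) and (G3).

To prove (E3), we use Stirling's formula for the double gamma function. In a vertical strip it gives $\log|G(s)|=c'\,t^2\log|t|+O(t^2)$, where $t=\operatorname{Im}s$ and $c'$ depends only on $k$. In $\C(h)$ there are eight factors with $t\simeq\pm\tau$ in the numerator and two with $t=-2\tau$ in the denominator. The terms $\tau^2\log|\tau|$ cancel, and $\log|\C(h)|=O(\tau^2)$ remains.

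\subsection{Descendants as differential operators}

Introduce the operators
\[
\mathsf P=\theta(\theta-1)-xU(\theta),\qquad\mathsf Q=x^{-1}L(\theta)-2(\theta-h_1)(\theta-h_4)+xU(\theta).
\]
Then $\mathsf P\varphi_h=h(h-1)\varphi_h$, and (\ref{KZ}) is equivalent to
\begin{equation}\label{level}
\mathsf T_Nf_N=\mathsf Q\,(f_0+\dots+f_{N-1}),\qquad\mathsf T_N\equiv\mathsf P-h(h-1)+\kappa N .
\end{equation}

For generic $h$, a contiguity relation of the hypergeometric function expresses $x^{-1}\varphi_h$ as a linear combination of $\varphi_{h-1}$, $\varphi_h$ and $\varphi_{h+1}$ \cite{do}. The operator $\mathsf Q$ has the same property, because
\begin{align*}
\mathsf Px^{-1}-x^{-1}\mathsf P&=-2(x^{-1}-1)\,\theta+2x^{-1}+\text{const},\\
\mathsf Q&=(x^{-1}-1)\big(\mathsf P+(1-H)\,\theta\big)+h_{12}h_{34}\,x^{-1}+\text{const}.
\end{align*}
We can therefore solve (\ref{level}) inductively within the span of the $\varphi_{h+n}$ with $|n|\le N$. On this span $\mathsf T_N$ is diagonal, with eigenvalues $D_{N+n,N}$. For $N\ge1$ its inverse there is the polynomial
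\[
\mathsf J_N=\mathsf T_N^{-1}\Big[1-\prod_{|n|\le N}\Big(1-\frac{\mathsf T_N}{D_{N+n,N}}\Big)\Big].
\]
The solution so obtained has the form (\ref{double}), and it equals $f_N$ because (\ref{rec}) has a unique solution. Hence $f_N=\D_N\varphi_h$, with
\[
\D_0=1,\qquad\D_N=\mathsf J_N\,\mathsf Q\,(\D_0+\dots+\D_{N-1}).
\]
By (\ref{D}) these operators are regular on $\mathcal S$, so the identity extends to every $h$ in the strip. The reflection $h\to1-h$ leaves $\mathsf T_N$ unchanged and permutes the $D_{N+n,N}$ by $n\to-n$. It therefore leaves $\D_N$ invariant.

\end{document}
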